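# Critical coupling of Chua circuits: the exact value for all initial data and the role of hidden attractors

Claude

*Autonomous unpublished manuscript*

**Abstract.** The coupling needed to synchronize Chua circuits depends on their initial data, and the known criteria that cover all initial data are only sufficient. We find the exact critical coupling for circuits with three equilibria, a sufficiently small capacitance $C_1$ and small inductor losses. One explicit formula covers all initial data and all resistor networks of any size. It lies strictly below every bound obtainable from the slope restriction alone, and it applies to circuits with hidden attractors. We also show that outside this class a hidden attractor can destroy synchronization although every constant-slope linearization of the error equation is stable.

## 1. Introduction: hidden attractors and critical coupling in Chua circuit

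In dimensionless variables the Chua circuit is
$$
\dot x=\alpha(y-x-\psi(x)),\qquad \dot y=x-y+z,\qquad \dot z=-\beta y-\gamma z, \tag{1}
$$
$$
\psi(x)=m_1x+(m_0-m_1)\operatorname{sat}x .
$$
Here $\alpha=C_2/C_1>0$, $\beta>0$, $\gamma/\beta=R_0/R\ge0$, and $\operatorname{sat}x$ is $x$ clipped to $[-1,1]$. Put $m=\min(m_0,m_1)$ and $\mu=|m_0-m_1|$. For small $\gamma$, two types of diode give three equilibria:

- **type I:** $m_0<-1<m_1$, as for the double scroll;
- **type II:** $m_1<-1<m_0$, as for the first hidden Chua attractor [2].

An attractor is *hidden* if its basin misses a neighborhood of every equilibrium, and *self-excited* otherwise [2–4].

Kiseleva et al. [1] simulated two circuits joined by a resistor $R_3$. For four choices of initial data they reported the largest synchronizing $R_3$, and they observed that it depends on the data. This raises the question of which coupling works for *all* data.

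Sufficient conditions go back to [5, 6]. Passivity gives $K>-m$, where $K$ is the second eigenvalue of the coupling matrix, and $K=2R/R_3$ for two circuits. Other criteria use absolute stability, small gain or comparison estimates [7–10]. A necessary condition comes from the familiar requirement that every synchronous invariant set be transversally stable [11]. To our knowledge, the gap between the two has not been closed for oscillating Chua circuits.

We close it for both types when $\alpha$ is large and $\alpha\gamma\le1$ (Theorem 1). For $\gamma=0$ the necessary and sufficient condition is
$$
K>-m-\frac{\alpha+1-\sqrt{(\alpha+1)^2-4\beta}}{2\alpha}.
$$
Thus the graph enters only through $K$. Wu and Chua conjectured such a dependence for general arrays [12], where it can fail [13]. Theorem 2 shows that our formula does not extend to all Chua circuits.

## 2. Construction of hidden Chua attractors

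### 2.1. The linear part

Let $P(k)$ be the matrix of (1) with $\psi(x)=kx$. Put
$$a=1+\gamma,\qquad \tau=\alpha(1+k),\qquad D(p)=p^2+ap+\beta+\gamma .$$
The characteristic polynomial is $(p+\tau)D(p)-\alpha(p+\gamma)$, with Hurwitz determinant
$$
Q(\tau)=a\tau^2+(a^2-\alpha)\tau+a(\beta+\gamma)-\alpha .
$$
In all cases below, $Q$ has real roots $\tau_-<\tau_+$. Define
$$
k_\pm=\tau_\pm/\alpha-1,\qquad K_*=k_+-m. \tag{2}
$$
At $k=k_\pm$ the polynomial equals $(p+\lambda)(p^2+\omega^2)$, where
$$
\lambda=\tau+a,\qquad \omega^2=\beta+\gamma-b,\qquad b=\alpha-a\tau=\frac{a(\beta+\gamma)+\alpha\gamma}{\lambda}.
$$
We call $k_\pm$ a *Hopf slope* if $\lambda>0$ and $\omega^2>0$. For such a slope, write $\psi=kx+j$. In modal coordinates (1) becomes
$$
x=2\operatorname{Re}\zeta+\xi,\qquad \dot\zeta=i\omega\zeta-qj,\qquad \dot\xi=-\lambda\xi-q_0j, \tag{3}
$$
with $q_0$ real and
$$
q=\frac{\alpha D(i\omega)}{2i\omega(\lambda+i\omega)}
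=\alpha\,\frac{\omega Q'(\tau)-i(b\lambda+a\omega^2)}{2\omega(\lambda^2+\omega^2)} .
$$
Hence $\operatorname{Im}q<0$, and $\operatorname{Re}q$ has the sign $\pm$ at $k_\pm$.

Now let $\alpha\to\infty$ with $0\le\gamma\le1/\alpha$. Then $\tau_-<0$ and $\tau_+=\alpha+O(1)$, so $P(k)$ is Hurwitz exactly when $k>k_+$. At $k_+$,
$$
\lambda=\alpha+O(1),\qquad \omega^2=\beta+O(1/\alpha),\qquad b=O(1/\alpha). \tag{4}
$$

If $c=1+k$ is bounded away from $0$ and $\infty$, then $P(k)$ has a real eigenvalue $\nu=-\alpha c+O(1)$. Its left eigenvector is $(1,-1/c+O(1/\alpha),O(1/\alpha))$. Let $F$ be the corresponding coordinate and $Z=(y,z)$. For $\psi=kx+j$,
$$
\dot F=\nu F-\alpha j,\qquad
\dot Z=\big(B(c)+O(1/\alpha)\big)Z+(F,0),\qquad
x=F+y/c+O(|Z|/\alpha). \tag{5}
$$
The matrix $B(c)=\begin{pmatrix}1/c-1&1\\-\beta&0\end{pmatrix}$ is Hurwitz for $c<0$.

### 2.2. Two circuits with hidden cycles

The next lemma is a version of the small-parameter harmonic balance method [3] and of bifurcation from infinity [14]. We include the proof because we need the estimate of the period.

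**Lemma 1.** *Let $k=k_\pm$ be a Hopf slope, $\pm(m_0-k)<0$ and $m_1=k\pm\varepsilon$. For small $\varepsilon>0$, system (1) has an exponentially stable symmetric cycle with*
$$\varepsilon x=A_0\cos\omega t+o(1),\qquad A_0=4|m_0-k|/\pi ,$$
*over a period. Its half-period is $\pi/\omega+o(\varepsilon)$. The estimates are locally uniform in the other parameters.*

*Proof.* For $X=\varepsilon x$, equations (3) hold with $j=\varepsilon(\pm X+(m_0-m_1)\operatorname{sat}(X/\varepsilon))$. Start from $\zeta=A/2>0$ and $\xi=O(\varepsilon)$, follow half a turn, and reverse signs. Integration gives
$$
A\mapsto A-\frac{\varepsilon\pi|\operatorname{Re}q|}{\omega}(A-A_0)+o(\varepsilon),\qquad
\xi\mapsto-e^{-\lambda\pi/\omega}\xi+O(\varepsilon).
$$
The time taken is $\pi/\omega+O(\varepsilon|A-A_0|)+o(\varepsilon)$. For any small $\eta>0$, a rectangle $|A-A_0|\le\eta$, $|\xi|\le C\varepsilon$ is mapped into itself once $\varepsilon$ is small. Brouwer's theorem gives the cycle and its period.

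In each half-period the cycle spends time $2\varepsilon/(A_0\omega)+o(\varepsilon)$ in $|x|<1$. By (3), the product of the two half-turn multipliers near $1$ is
$$
1-2\operatorname{Re}q\int(\psi'(x)-k)\,dt+o(\varepsilon)=1-\varepsilon\pi|\operatorname{Re}q|/\omega+o(\varepsilon).
$$
One of them equals $1$, so the other is smaller than $1$. The third is near $-e^{-\lambda\pi/\omega}$. ∎

**Circuit A.** Take $\beta=9$, $\gamma=0$, $m_0=-2$, $\alpha$ large, and $m_1=k_++\varepsilon$, which is close to $0$. The outer equilibria $S_\pm\approx\pm(2,0,-2)$ are stable. The origin is a saddle with a one-dimensional unstable manifold, which reaches $x=1$ with $y,z=O(1/\alpha)$.

From that point the outer linear system gives
$$x(t)-1=(1+o(1))(1-e^{\nu t})+v(t)-v(0),\qquad \nu\sim-\alpha .$$
By (5), $v$ is a weakly damped oscillation with frequency near $3$, $v(0)\approx0$ and $\dot v(0)\approx2$. So $|v(t)-v(0)|\le\min(3t,3/4)$, and $x>1$ for all $t>0$. The separatrices therefore tend to $S_\pm$, and every trajectory starting near an equilibrium tends to an equilibrium. The cycle of Lemma 1 is hidden.

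**Circuit B.** Take $\alpha=21/4$, $\gamma=0$, $m_0=-0.1768$, $\beta$ near $25/4$, and $m_1=k_--\varepsilon$. At $\beta=25/4$,
$$
k_+=-\tfrac5{21},\qquad k_-=-\tfrac{20}{21},\qquad \omega_+^2=5,\qquad \omega_-^2=\tfrac54 .
$$
Both slopes exceed $-1$, so the origin is the only equilibrium. It is stable because $m_0>k_+$. The cycle of Lemma 1 is again hidden.

## 3. Synchronization of Chua circuits

Consider $N\ge2$ circuits joined by resistors:
$$
\dot x_i=\alpha\Big(y_i-x_i-\psi(x_i)+\sum_l\delta_{il}(x_l-x_i)\Big),\quad
\dot y_i=x_i-y_i+z_i,\quad \dot z_i=-\beta y_i-\gamma z_i, \tag{6}
$$
where $\delta_{il}=\delta_{li}\ge0$. Let $\mathcal L$ be the weighted Laplacian and $K$ its second smallest eigenvalue. The system in [1] has $N=2$ and $K=2\delta$.

Let $S=(s,\bar y,\bar z)$ be the mean state, and let $E$ be the vector of deviations from it. We call (6) *globally synchronized* if, for every bounded set of initial data, there are $C',\eta'>0$ such that $|E(t)|\le C'e^{-\eta' t}|E(0)|$. Unbounded solutions are included.

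**Theorem 1.** *Let $\mathcal K$ be a compact set of triples $(\beta,m_0,m_1)$ with $\beta>0$ and $(1+m_0)(1+m_1)<0$. There is $\alpha_0$, depending only on $\mathcal K$, with the following property. For all these triples, all $\alpha\ge\alpha_0$, all $0\le\gamma\le1/\alpha$ and every network,*
$$
\text{(6) is globally synchronized}\iff K>K_* .
$$
*If $K\le K_*$, some synchronous equilibrium is not even transversally asymptotically stable. If in addition $N=2$ or the diode is of type II, there are solutions with $E(t)\not\to0$.*

The proof builds a Lyapunov function that can grow only during time intervals of length $O(1/\alpha)$. The dynamics of the mean state then forces each such gain to be accompanied by a larger loss.

### 3.1. A Lyapunov function

Assume $K>K_*$. Below, $c$ and $C$ denote positive constants depending only on $\mathcal K$. The phrase "$\alpha$ large" never depends on the network or the solution. The numbers $\lambda,\omega,b$ refer to $k_+$. We use $\langle u,v\rangle=N^{-1}\sum u_iv_i$ and its norm.

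Put $\varphi(x)=\psi(x)-mx$. Its slope is $\mu$ on the set $\mathcal A$ and zero elsewhere, where $\mathcal A=\{|x|>1\}$ for type I and $\mathcal A=\{|x|<1\}$ for type II. Define
$$
e_i=x_i-s,\qquad w_i=\varphi(x_i)-\varphi(s),\qquad J=\langle w,\mathbf 1\rangle .
$$
Then $0\le w_ie_i\le\mu e_i^2$ and $J^2\le\mu\langle w,e\rangle$. Also put
$$
\chi_i=-(z_i-\bar z)/\beta,\quad g_i=\ddot\chi_i+\omega^2\chi_i,\quad u_i=a\dot\chi_i+b\chi_i,\quad r_i^2=\dot\chi_i^2+\omega^2\chi_i^2 .
$$
The vectors $\chi,\dot\chi,g$ are linear coordinates for $E$. System (6) gives
$$
e=D(d/dt)\chi=g+u,\qquad \alpha^{-1}(\dot g+\lambda g)=-(w-J\mathbf 1)-\Lambda e, \tag{7}
$$
where $\Lambda=\mathcal L-K_*\mathrm{Id}$ is positive definite on $\mathbf 1^\perp$. Let $\mathcal D=\|g\|^2+\langle w,e\rangle$.

**Lemma 2.** *For large $\alpha$ there are a positive definite quadratic form $W(E)$ and constants $C_*=C_*(\mathcal K)$ and $\eta>0$ such that*
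$$
\dot W\le-\tfrac12\mathcal D-\eta W+G,\qquad G\le CW. \tag{8}
$$
*Here $\eta$ may depend on $\alpha$ and the network, and $G$ is the mean of*
$$G_i=|w_i|\big(C_*r_i/\alpha-|e_i|/2\big)_+ .$$

*Proof.* Let $v=\dot\chi-(\omega^2/\lambda)\chi$ and $h=g+v$. By (4), $|h_i-e_i|\le C_*r_i/\alpha$. For each component,
$$
(\dot g+\lambda g)h=(\lambda-1)g^2+\frac d{dt}\Big[\frac{g^2}2+gv+\Big(\lambda+\frac{\omega^2}\lambda\Big)\frac{r^2}2\Big].
$$
Let $V$ be the mean of the bracket, divided by $\alpha$. Then $V\ge c(\|g\|^2/\alpha+\|r\|^2)$. Since $h\perp\mathbf 1$,
$$
\dot V=-\frac{\lambda-1}{\alpha}\|g\|^2-\langle w,h\rangle-\langle\Lambda e,h\rangle ,
\qquad -\langle w,h\rangle\le-\tfrac12\langle w,e\rangle+G .
$$

Expand in an orthonormal eigenbasis of $\Lambda$, with eigenvalues $\Lambda_l$, and mark modal quantities by hats. Then
$$
\langle\Lambda e,h\rangle\ge\tfrac12\sum\Lambda_l\big(\hat e_l^2-C_*^2\alpha^{-2}\hat r_l^2\big).
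$$
As $D$ is Hurwitz uniformly in the parameters, there is a positive definite form $\Pi_l=\Pi(\hat\chi_l,\dot{\hat\chi}_l)$ with $\dot\Pi_l\le-\hat r_l^2+C\hat e_l^2$. Set $W=V+C_*^2\alpha^{-2}\sum\Lambda_l\Pi_l$. For large $\alpha$,
$$
\dot W\le-\tfrac12\mathcal D+G-\tfrac14\|g\|^2-\tfrac12C_*^2\alpha^{-2}\sum\Lambda_l\hat r_l^2 .
$$
The last two terms form a negative definite form in $E$, which gives the first inequality in (8).

Finally, $G_i>0$ requires $|e_i|<2C_*r_i/\alpha$. Hence $G_i\le Cr_i^2/\alpha^2$ and $G\le CW$. ∎

### 3.2. The mean state

Put $c_0=1+m_0$ and $c_1=1+m_1$. The mean state satisfies (5) with $k=m_1$ and $j=(m_0-m_1)\sigma$, where $\sigma$ is the mean of $\operatorname{sat}x_i$. Thus $|j|\le\mu$. Consider the bound
$$
|F|\le\alpha\mu/|\nu|+1/\alpha. \tag{9}
$$

- For type I, $\nu<0$, so (9) holds after some time $t_0$. Put $t_1=\infty$.
- For type II, let $t_1\le\infty$ be the infimum of the times at which (9) fails. Since $B(c_1)$ is Hurwitz, $|S|\le C$ on $[t_0,t_1)$ for some $t_0$.

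In both cases $t_0$ is uniform over bounded sets of initial data. On $[t_0,t_1)$,
$$
\dot s/\alpha=\bar y-c_1s-(m_0-m_1)\operatorname{sat}s-J,\qquad
|\bar y-c_1s|\le\mu+C(1+|Z|)/\alpha. \tag{10}
$$
Write $d(t)=\operatorname{dist}(s(t),\mathbb R\setminus\mathcal A)$, $I=[n,n+1]$ and $\tilde I=[n-T,n+4]$.

**Lemma 3.** *There are an integer $T$ and numbers $d_0,d_1,d_2>0$, depending only on $\mathcal K$, with the following property. Fix $H\ge1$ and let $\alpha$ be large. If $\tilde I\subset[t_0,t_1)$ and $\int_{\tilde I}J^2\le\mu\alpha^{-3/2}$, then at least one of these statements holds:*

*(a) $\operatorname{dist}(s,\mathcal A)\ge d_0$ on $I$;*

*(b) $d\ge d_H:=d_1e^{-\mu H}/2$ on a subinterval of $\tilde I$ of length $H/\alpha$.*

*For type II we also have, for every $\theta$,*
$$
\int_{\tilde I}|\operatorname{sat}s-\operatorname{sgn}\sin(\omega t+\theta)|\,dt\ge d_2. \tag{11}
$$

*Proof.* The constants $c,C$ in this proof do not depend on $T$ or $d_1<1$.

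*Large mean.* Suppose that the diode is of type I and $|Z(t)|\ge M$ at some $t\in[n-T,n+3]$. By (5) and (9), $Z/|Z(t)|$ is within $O(1/M+1/\alpha)$, on $[t,t+1]$, of a solution of $\dot Z=B(c_1)Z$ with unit initial vector.

The first component of such a solution is not identically zero. By compactness, its modulus exceeds $c$ on an interval of length $c$. For a large fixed $M$ we get $|s|\ge2$ there, which gives (b). So for both types we may assume $|S|\le C$ on $[n-T,n+3]$.

*Entry into $\mathcal A$.* Suppose that $d(t_*)>d_1$ at some $t_*\in[n-T,n+2]$. For either type, (10) gives
$$\dot d\ge-\alpha\mu d-\alpha|J|-C$$
almost everywhere while $d>0$. On $[t_*,t_*+H/\alpha]$ the Cauchy–Schwarz inequality yields
$$
d\ge d_1e^{-\mu H}-\sqrt{\mu H}\,\alpha^{-1/4}-CH/\alpha .
$$
This gives (b).

*No entry.* Suppose that $d\le d_1$ on $[n-T,n+2]$. For type I let $S^\circ=0$. For type II, $s$ keeps its sign, and we let $S^\circ$ be the equilibrium on that side. Its first coordinate satisfies
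$$|x^\circ|=\frac{\mu}{|m_1+\beta/(\beta+\gamma)|}\to\frac{\mu}{|c_1|}>1 .$$
In both cases $\operatorname{dist}(x^\circ,\mathcal A)\ge2d_0$ for a suitable $d_0$.

The difference $S-S^\circ$ satisfies (5) with $k=m$ and $|j|\le\mu d_1+|J|$. Here $\nu\ge c\alpha$. Integrating its fast equation backward from $n+2$ bounds its fast coordinate by $C(d_1+\alpha^{-1/4})$ on $[n-T,n+1]$. Since $B(1+m)$ is Hurwitz,
$$|s-x^\circ|\le C(e^{-cT}+d_1+\alpha^{-1/4})\quad\text{on } I .$$
Choosing $T$ large and $d_1$ small gives (a).

*Proof of (11).* Fix $T$ large, and suppose that the integral tends to zero along a sequence with $\alpha\to\infty$. After a time shift and passage to a subsequence, the parameters converge and
$$\sigma=\operatorname{sat}s+J/\mu\to\sigma_\infty=\operatorname{sgn}\sin\sqrt\beta t\quad\text{in } L^1 .$$
The functions $F=(\dot F+\alpha\mu\sigma)/\nu$ are bounded, so they converge weakly to $\mu\sigma_\infty/|c_1|$. Hence a subsequence of $Z$ converges uniformly to a solution of
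$$\dot Z=B(c_1)Z+(\mu\sigma_\infty/|c_1|,0).$$

At the upward jumps of $\sigma_\infty$, the periodic solution of this system has
$$
\bar y=\frac{4\mu}{\pi|c_1|}\sum_{l=1,3,5,\dots}\frac1l\operatorname{Im}\frac1{1-1/c_1+i\sqrt\beta\,(l-1/l)}\le0 .
$$
On the second half of $\tilde I$ the limit differs from the periodic solution by at most $Ce^{-cT}$. For large $T$ and $\alpha$, therefore, $\bar y\le c_0/8$ in a fixed neighborhood of some upward jump.

In that neighborhood $s$ must cross $[1/4,3/4]$ upward. During the crossing,
$$\dot s=\alpha(\bar y-c_0s-J)\le\alpha(|J|-c_0/8)\le2\alpha J^2/c_0 .$$
Integration gives $1/2\le C\alpha^{-1/2}$, a contradiction. ∎

### 3.3. Comparison of gains and losses

From now on $T$ is fixed.

**Lemma 4.** *For each $\epsilon>0$, if $\alpha$ is large and $\tilde I\subset[t_0,t_1)$, then $\int_IG\le\epsilon\int_{\tilde I}\mathcal D$.*

*Proof.* For one circuit, with its index omitted, put
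$$\ell=\int_{\tilde I}(g^2+we),\qquad \rho=\max_{\tilde I}r .$$
The mean of $\ell$ over the circuits is $\bar\ell=\int_{\tilde I}\mathcal D$. Circuits with $\rho=0$ contribute nothing to $G$.

Compare $\ddot\chi+\omega^2\chi=g$ with the free oscillation having the same state at a time when $r=\rho$. This gives a harmonic function $u_0$ of frequency $\omega$ and amplitude in $[\rho,2\rho]$ such that
$$
\|e-u_0\|_{L^2(\tilde I)}\le C\sqrt\ell,\qquad r\ge\rho-C\sqrt\ell\ \text{ on }\tilde I. \tag{12}
$$

Fix $M\ge4C_*$. Wherever $G_i>0$, either $|u_0|\le M\rho/\alpha$ or $|e-u_0|\ge M\rho/(2\alpha)$. These two sets have measures at most $CM/\alpha$ and $C\alpha^2\ell/(M\rho)^2$. We always have $G_i\le C\rho^2/\alpha^2$. For type II we also have $G_i\le C\rho/\alpha$, since $|w|\le2\mu$. Therefore
$$
\int_IG_i\le\frac{C\ell}{M^2}+CM\,\Gamma,\qquad
\Gamma=\begin{cases}\rho^2\alpha^{-3}&\text{(type I)},\\ \min(\rho^2\alpha^{-3},\rho\alpha^{-2})&\text{(type II)}.\end{cases} \tag{13}
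$$
Choose $M$ so that $C/M^2\le\epsilon/2$. It remains to control $\Gamma$.

*Case 1: $\bar\ell\ge\alpha^{-3/2}$.* For type I, $we\ge\mu(e^2/2-2)$, so (12) gives
$$\rho^2\le C(1+\ell). \tag{14}$$
For type II, $e\perp\mathbf 1$ gives
$$\langle w,e\rangle=\mu\langle\operatorname{sat}x,e\rangle\ge\mu\big(\langle|e|,\mathbf 1\rangle-1-2|s|\big).$$
By (12), the mean of $\rho$ is then at most $C(1+\bar\ell)$. For both types the mean of $\Gamma$ is at most $C\alpha^{-1/2}\bar\ell$, which suffices.

*Case 2: $\bar\ell<\alpha^{-3/2}$.* Now Lemma 3 applies. We treat the circuits one at a time, using a large constant $\rho_0=\rho_0(\mathcal K)$.

Suppose first that $\rho>\rho_0$. For type I, (14) gives $\ell\ge c\rho^2$. For type II we claim that $\ell\ge c\rho$. This is clear unless $\ell/\rho^2$ is below a small constant. In that event (12) shows that, outside a set of measure $d_2/4$, $e$ has the sign of $u_0$ and $|e|\ge c\rho\ge|s|+1$. There
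$$we=\mu|e|\,|\operatorname{sgn}u_0-\operatorname{sat}s| ,$$
and (11) proves the claim. For both types $\Gamma\le C\ell/\alpha^2$.

Suppose next that $\rho\le\rho_0$ and (a) holds. On $I$, $w\ne0$ requires $|e|\ge d_0>2C_*\rho_0/\alpha$. Hence $G_i=0$ on $I$.

Suppose finally that $\rho\le\rho_0$ and (b) holds on an interval $I_*$. We claim that
$$\ell\ge cH^3\rho^2\alpha^{-3}, \tag{15}$$
with $c$ independent of $H$. For large $\alpha$ we may assume $\ell\le\rho^2/\alpha^2$, so that $r\ge\rho/2$ on $\tilde I$. On $I_*$, the function $u$ differs from a harmonic function of amplitude at least $\rho/2$ by at most
$$C\int_{I_*}|g|\le C\sqrt H\rho\,\alpha^{-3/2}.$$
Hence $|u|\ge cH\rho/\alpha$ on at least half of $I_*$.

At each such time, $|g|$ or $|e|$ is at least $|u|/2$. Moreover $we\ge\mu|e|\min(|e|,d_H)$, and $H\rho_0/\alpha\le d_H$ for large $\alpha$. So $g^2+we\ge cH^2\rho^2/\alpha^2$ at these times, which proves (15).

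Thus $\Gamma\le C\ell/H^3$. Choosing first $H$ and then $\alpha$ large completes the proof. ∎

### 3.4. Proof of Theorem 1

*Sufficiency.* Take integers $n_0<n_1$ with $[n_0-T,n_1+3]\subset[t_0,t_1)$. Integrate (8) and sum Lemma 4:
$$
W(n_1)+\int_{n_0}^{n_1}\big(\tfrac12\mathcal D+\eta W\big)\le W(n_0)+\epsilon(T+4)\int_{n_0-T}^{n_1+3}\mathcal D .
$$
Since $\dot W+\mathcal D/2\le CW$, the parts of the last integral outside $[n_0,n_1]$ are at most $CW(n_0-T)$ and $CW(n_1)$. Choose $\epsilon=\epsilon(\mathcal K)$ small enough to absorb the latter term and the integral over $[n_0,n_1]$. Using $\dot W\le CW$ on the remaining bounded intervals, we obtain
$$
W(t)+\eta\int_{t'}^tW\le CW(t'),\qquad t_0\le t'\le t<t_1 .
$$
It follows that $(t-t')W(t)\le C\int_{t'}^tW\le C^2W(t')/\eta$. So $W$ halves in a fixed time and decays exponentially up to $t_1$. Its growth on $[0,t_0]$ is bounded.

If $t_1<\infty$, the diode is of type II, and for $t\ge t_1$,
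$$|F|-\alpha\mu/\nu\ge e^{\nu(t-t_1)}/\alpha .$$
The two stable modes of $S$ stay bounded, so $|s|\to\infty$. The vector $E$ also stays bounded, because it satisfies a Hurwitz linear system with bounded input.

After a further time, uniform over bounded sets of data, all $x_i$ lie in one outer zone forever. Then $w=0$ and $E$ decays exponentially. On the intervening interval $\dot W\le CW$.

*Necessity.* If $K\le K_*$, then $P(m+K)$ is not Hurwitz. Near the synchronous equilibrium $S^\circ$ the network is linear and has this matrix as a transverse block. So this equilibrium is not transversally asymptotically stable, and (6) is not globally synchronized.

For type II, consider the open set of data for which (9) fails at $t=0$. If $E\to0$, the solution eventually stays in one outer zone, with $E$ in a proper subspace. The flow maps are bi-Lipschitz, so such data form a null set.

For type I and $N=2$, apply the same argument inside the invariant anti-phase subspace $S=0$, where $E\to0$ means convergence to the origin. ∎

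*Remark.* The proof also covers a transmitter $s$ driving a receiver through the signal $\delta(s-x)$. Take $e=x-s$ and $J=0$, so that Lemma 3 applies on every window and Case 1 is not needed. The exact condition is then $\delta>K_*$.

### 3.5. Limits of sector criteria and of linearization

**Lemma 5.** *Let $k_+$ be a Hopf slope. Let $k(t)-k_+$ be a periodic train of rectangular pulses of height $\mu$, each of area $\varepsilon\kappa+o(\varepsilon)$ with $\kappa>0$. Suppose that the period is*
$$(2\pi+\varepsilon\kappa\operatorname{Im}q+o(\varepsilon))/\omega .$$
*For small $\varepsilon>0$, the system $\dot X=P(k(t))X$ has one multiplier greater than $1$ and two in $(0,1)$. The parameters may depend continuously on $\varepsilon$.*

*Proof.* At $\varepsilon=0$ the monodromy is the identity on the $\zeta$-plane and $e^{-2\pi\lambda/\omega}$ on the $\xi$-axis. By (3), its first-order change on the plane is $\varepsilon\kappa(i\zeta\operatorname{Im}q-2q\operatorname{Re}\zeta)$. This map has matrix
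$$
\varepsilon\kappa\begin{pmatrix}-2\operatorname{Re}q&-\operatorname{Im}q\\-\operatorname{Im}q&0\end{pmatrix},
$$
whose determinant is negative. The double multiplier $1$ therefore splits into real multipliers on opposite sides of $1$. ∎

The difference of two circuits satisfies $\dot X=P(K+k(t))X$ with $m\le k(t)\le m+\mu$. By Lemma 5 and continuity, this family contains unstable systems for all $K$ slightly above $K_*$. Hence **no criterion that uses only the slope restriction can reach the threshold of Theorem 1**. This includes passivity, the circle criterion and every common Lyapunov function for the family.

A hidden attractor can generate exactly these pulses.

**Theorem 2.** *The parameters of circuit B can be chosen so that, for two coupled copies, the synchronous hidden cycle is unstable for all $K$ slightly above $K_*$. For some $K>K_*$ there is also a nonsynchronous periodic solution. Yet $P(k+K)$ is Hurwitz for all $k\in[m_1,m_0]$ and all $K>K_*$.*

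*Proof.* The last assertion holds because $k+K>k_+$.

At $K=K_*$, the transverse variational equation along the cycle has slope $k_++\mu\mathbf 1_{\{|x|<1\}}$. By Lemma 1, this is a pulse train with $\kappa=\pi/(2\omega_-)$ and period $\pi/\omega_-+o(\varepsilon)$.

At $\beta=25/4$ we have $\omega_+/\omega_-=2$. The $\beta$-derivatives of $\ln\omega_+^2$ and $\ln\omega_-^2$ are $11/75$ and $76/75$, which differ. So we can choose $\beta=\beta(\varepsilon)$ with
$$\pi\omega_+/\omega_-=2\pi+\varepsilon\kappa\operatorname{Im}q ,$$
where $q$ refers to $k_+$.

Let $U(K)$ be the transverse monodromy over the half-period. Lemma 5 gives the instability and $\det(\mathrm{Id}-U(K_*))<0$. For $K>-m$, the energy $X_1^2/\alpha+X_2^2+X_3^2/\beta$ strictly decreases over each half-period, so this determinant is positive.

Compose the half-return map on the section $s=0$ with the symmetry $(S,E)\mapsto(-S,E)$. This map is $C^1$ near the cycle, since the field is continuous and the switching planes are crossed transversally. Its derivative consists of a stable synchronous block and $U(K)$. The index of the synchronous fixed point therefore changes as $K$ increases.

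By homotopy invariance of the degree, other fixed points accumulate on it at some $K'>K_*$. They are nonsynchronous, because the cycle is isolated in the synchronous subspace. They give the required periodic solutions. ∎

### 3.6. Examples

**Example 1.** For large $\alpha$, circuit A satisfies Theorem 1, since its parameters lie in a fixed compact set. Two copies of this circuit with a hidden attractor synchronize from all initial data exactly when $R_3<2R/K_*$.

Data close enough to $(S_+,S_+)$ synchronize for any given $R_3$. In contrast, almost all anti-phase data fail for any given $R_3\ge2R/K_*$. This is a rigorous instance of the dependence on initial data observed in [1].

**Example 2.** Take the parameters printed in [1], with $R=1000$ and resistances in ohms. If $k_-<m_1+K<k_+$, then $P(m_1+K)$ has eigenvalues with positive real part. The difference of the circuits satisfies this linear system with a bounded input, so it is unbounded for an open set of data. Formula (2) and the passivity bound give:

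| $(\alpha,\beta,\gamma,m_0,m_1)$ | $K_*$ | All data synchronize | An open set of data fails | Critical $R_3$ in [1] |
|---|---|---|---|---|
| $(8.4562,\ 12.0732,\ 0.0052,\ -0.1768,\ -1.1468)$ | $\approx0.9597$ | $R_3\le1743$ | $2085\le R_3\le9500$ | 2300, 2348, 5110 |
| $(15,\ 28,\ 0,\ -5/7,\ -8/7)$ | $106/105$ | $R_3<1750$ | $1982\le R_3\le9500$ | 2870 |

None of the four reported values synchronizes all initial data.

## Conclusion

For Chua circuits with three equilibria, large $\alpha$ and $\alpha\gamma\le1$, the critical coupling for all initial data and all resistor networks is exactly $K_*$. In this regime $K_*$ is close to the passivity bound (the difference is about $\beta/\alpha^2$ for $\gamma=0$), but no sector criterion attains it. In other regimes a hidden attractor can raise the critical coupling above $K_*$ through parametric resonance.

We have not computed $\alpha_0$. In particular, for the two parameter sets of [1] we prove only the bounds in Example 2, and it remains open whether $K_*$ is exact there.

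## References

1. M.A. Kiseleva, E.V. Kudryashova, N.V. Kuznetsov, O.A. Kuznetsova, G.A. Leonov, M.V. Yuldashev, R.V. Yuldashev, Hidden and self-excited attractors in Chua circuit: SPICE simulation and synchronization, arXiv:1703.09884.
2. G.A. Leonov, N.V. Kuznetsov, V.I. Vagaitsev, Localization of hidden Chua's attractors, *Phys. Lett. A* 375 (2011).
3. G.A. Leonov, N.V. Kuznetsov, Hidden attractors in dynamical systems, *Int. J. Bifurcation and Chaos* 23 (2013).
4. N.V. Stankevich, N.V. Kuznetsov, G.A. Leonov, L.O. Chua, Scenario of the birth of hidden attractors in the Chua circuit, arXiv:1710.02677.
5. L.O. Chua, M. Itoh, L. Kocarev, K. Eckert, Chaos synchronization in Chua's circuit, Memorandum UCB/ERL M92/111 (1992).
6. C.W. Wu, L.O. Chua, Synchronization in an array of linearly coupled dynamical systems, *IEEE Trans. Circuits Syst. I* 42 (1995).
7. P.F. Curran, L.O. Chua, Absolute stability theory and the synchronization problem, *Int. J. Bifurcation and Chaos* 7 (1997).
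8. X. Liao et al., On global exponential synchronization of Chua circuits, *Int. J. Bifurcation and Chaos* 15 (2005).
9. S. Dhople, B. Johnson, F. Dörfler, A. Hamadeh, Synchronization of nonlinear circuits in dynamic electrical networks with general topologies, arXiv:1310.4550.
10. P. Feketa et al., Synchronization of nonlinearly coupled networks of Chua oscillators, arXiv:1904.00484.
11. J.F. Heagy, T.L. Carroll, L.M. Pecora, Desynchronization by periodic orbits, *Phys. Rev. E* 52 (1995).
12. C.W. Wu, L.O. Chua, On a conjecture regarding the synchronization in an array of linearly coupled dynamical systems, *IEEE Trans. Circuits Syst. I* 43 (1996).
13. L.M. Pecora, Synchronization conditions and desynchronizing patterns in coupled limit-cycle and chaotic systems, *Phys. Rev. E* 58 (1998).
14. J. Llibre, E. Ponce, Hopf bifurcation from infinity for planar control systems, *Publ. Mat.* 41 (1997), 181–198.
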